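\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amssymb,mathtools,mathrsfs,enumitem}
\usepackage[centering]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\wt}{wt}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\ac}[1]{\overline{T^*#1}^{\mathrm{aff}}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fsl}{\mathfrak{sl}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
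\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\thethm.\arabic*)},leftmargin=*}

\title[Cotangent bundles of nilpotent orbits]{The affine closure of cotangent bundles of nilpotent orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fu and Liu proved that the affine closure of the cotangent bundle of the minimal nilpotent orbit in $\fsl_n$ is a terminal symplectic variety without symplectic resolution, and they expected the same in the other types. We prove this for every non-zero spherical nilpotent orbit in every semisimple Lie algebra. For an arbitrary non-zero nilpotent orbit $\cO$, the conclusion holds as soon as $\ac{\cO}$ is a symplectic variety. This hypothesis cannot be removed: the ring of functions on $T^*\cO$ is not finitely generated for the regular orbit in $\fsl_n$ with $n\geq 5$, nor for any orbit in $\fsl_n$ with a Jordan block of size at least $15$.
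\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We work over $\bC$, and all resolutions are projective. Following Beauville \cite{Bea00}, a normal variety is \emph{symplectic} if its smooth locus carries a symplectic form that extends regularly to every resolution. A resolution is \emph{symplectic} if the extended form is still non-degenerate. Cotangent bundles provide many candidates for such varieties. To a smooth irreducible variety $X$ one attaches the algebra of symmetric tensors and its spectrum, the \emph{affine closure} of $T^*X$:
\[
S(X)\coloneqq \sO(T^*X)=\bigoplus_{p\geq 0}H^0(X,\Sym^pT_X),\qquad \ac{X}\coloneqq \Spec S(X).
\]

For the basic affine space $X=G/U$, the affine closure is symplectic and terminal by work of Jia \cite{Jia21} for $G=\mathrm{SL}_n$ and of Gannon \cite{Gan24} in general. Fu and Liu \cite[Theorem 1.2]{FL25} showed that it is symplectic for every quasi-affine horospherical space, and so for every minimal nilpotent orbit. They suggested in \cite[\S\,4.1]{FL25} that it might be symplectic for all nilpotent orbits. Terminality has since been obtained for quotients by $2$-large actions \cite{FL26a} and, by Gannon and Grantcharov, for $\mathrm{SL}_n/[P,P]$ \cite[Appendix]{Gra26}.

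Our starting point is \cite[Theorem 1.1]{FL26b}: for the minimal nilpotent orbit $\cO\subset\fsl_n$, the symplectic variety $\ac{\cO}$ is terminal and has no symplectic resolution. The proof there rests on an explicit Hamiltonian reduction special to type A. Minimal orbits of type C give finite quotient singularities, and the other types were left open. We prove:

\begin{thm}\label{t.main}
Let $\cO$ be a non-zero nilpotent orbit in a semisimple Lie algebra.
\begin{enumerate}
\item\label{i.main1} If $\cO$ is spherical, then $\ac{\cO}$ is a symplectic variety.
\item\label{i.main2} Whenever $\ac{\cO}$ is a symplectic variety, it has terminal singularities and admits no symplectic resolution.
\end{enumerate}
\end{thm}

By Panyushev \cite{Pan94}, the orbit of a nilpotent element $e$ is spherical if and only if $(\operatorname{ad}e)^4=0$. Minimal orbits are spherical, so we confirm the expectation stated in \cite[Remark 1.3]{FL26b}.

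\begin{cor}\label{c.min}
Let $\cO$ be the minimal nilpotent orbit in a simple Lie algebra $\fg$. Then $\ac{\cO}$ is a terminal symplectic variety without symplectic resolution. It is factorial if $\fg$ is not of type A or C.
\end{cor}

One would like to drop the hypothesis in \ref{i.main2}, as the suggestion of \cite{FL25} would allow. This turns out to be impossible.

\begin{thm}\label{t.nonfg}
Let $\cO_\lambda\subset\fsl_n$ be the nilpotent orbit of Jordan type $\lambda=(\lambda_1\geq\lambda_2\geq\cdots)$, where $\lambda$ is completed by zeros. The algebra $S(\cO_\lambda)$ is not finitely generated in each of the following cases:
\begin{enumerate}
\item\label{i.gap6} $\lambda_i-\lambda_{i+1}\geq 6$ for some $i$;
\item\label{i.gap5} $\lambda_i-\lambda_{i+1}=5$ and $\lambda_{i+1}=\lambda_{i+2}$ for some $i$;
\item\label{i.four} $\lambda$ has at least four distinct non-zero parts.
\end{enumerate}
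In particular, it is not finitely generated if $\lambda_1\geq 15$, or if $\cO_\lambda$ is regular and $n\geq 5$.
\end{thm}

The number of partitions of $n$ with $\lambda_1\leq 14$ grows polynomially. Hence the proportion of nilpotent orbits in $\fsl_n$ for which $\ac{\cO}$ is a variety tends to zero.

Two steps in the proof of Theorem \ref{t.main} are not specific to nilpotent orbits.

\begin{thm}\label{t.terminal}
Let $X$ be a smooth irreducible quasi-affine variety. If $\ac{X}$ is a symplectic variety, then it has terminal singularities.
\end{thm}

\begin{thm}\label{t.spherical}
Let $X$ be a spherical homogeneous space of a connected reductive group. Then $S(X)$ is finitely generated and $\ac{X}$ is a symplectic variety.
\end{thm}

Theorem \ref{t.spherical} extends \cite[Theorem 1.2]{FL25} from horospherical to spherical spaces. Theorem \ref{t.terminal} shows, for instance, that $\ac{(G/[P,P])}$ is terminal for every connected reductive group $G$ and every parabolic subgroup $P$. These two theorems are proved in \S\,\ref{s.terminal} and \S\,\ref{s.spherical}. In \S\,\ref{s.negative} we give an obstruction to finite generation and verify it on some transversal slices. The proofs of Theorems \ref{t.main} and \ref{t.nonfg} are completed in \S\,\ref{s.proofs}.

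\begin{rem}
Theorem \ref{t.spherical} also applies to orbits that become spherical after adding the scaling action. The regular orbit in $\fsl_3$ is an example, because the stabilizer of the line spanned by a regular nilpotent element has an open orbit in the flag variety. For the regular orbit in $\fsl_n$, therefore, only $n=4$ remains undecided. We do not classify all orbits with $S(\cO)$ finitely generated, and we do not know whether finite generation forces $\ac{\cO}$ to be symplectic.
\end{rem}

\section{Terminal singularities of affine closures}\label{s.terminal}

In this section, we prove Theorem \ref{t.terminal}. The point is that the boundary of $T^*X$ is cut out by Poisson commuting functions.

\subsection{Setup}\label{ss.setup}

Denote by $\eta$ the Liouville form on $T^*X$ and put $\omega=d\eta$. Elements of $H^0(X,\Sym^pT_X)$ are called \emph{tensors of order $p$}. Suppose that $X$ is quasi-affine of dimension $n$ and that $S(X)$ is finitely generated. Set
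\[
M\coloneqq\ac{X},\qquad Z\coloneqq\Spec\sO(X).
\]
These are normal affine varieties containing $T^*X$ and $X$ as open subsets, and the boundary $B\coloneqq M\setminus T^*X$ has codimension at least two \cite[Theorem 4.2]{Gro97}. If $g\in\sO(X)$ vanishes on $Z\setminus X$, then $X_g=\{g\neq0\}$ is affine and $S(X)[g^{-1}]=\sO(T^*X_g)$. Thus $B$ is the inverse image of $Z\setminus X$ under the projection $M\to Z$.

\begin{lem}\label{l.commuting}
Let $f_1,f_2$ be Poisson commuting holomorphic functions on a symplectic manifold $(U,\omega)$ of dimension $2n$. Let $L$ be a codimension two component of $\{f_1=f_2=0\}$. Then the restriction of $\omega^{n-1}$ to $L_{\reg}$ is zero.
\end{lem}

\begin{proof}
Let $W$ be a component of $\{f_2=0\}$ containing $L$. Near a general point of $W$, write $f_2=g^j$ with $g$ a coordinate. Then $\{f_1,g\}=0$, that is, $df_1\wedge dg\wedge\omega^{n-1}=0$. So $df_1\wedge\omega^{n-1}$ restricts to zero on $W_{\reg}$.

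Let $L'$ be a prime divisor over $L$ in the normalization of $W$. Near a general point of $L'$, this normalization is smooth and $f_1=s^k$ for a coordinate $s$ defining $L'$. We get $ds\wedge\omega^{n-1}=0$ there, and hence $\omega^{n-1}$ restricts to zero on $L'$. The map $L'\to L$ is generically a local isomorphism, so the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{t.terminal}}

By Namikawa \cite{Nam01b}, the singular locus of a symplectic variety has no component of codimension three, and the variety is terminal if and only if this locus has codimension at least four. It is therefore enough to exclude a codimension two component $L$ of $M_{\sing}$.

Such an $L$ is a component of $B$. As $B$ is defined by elements of $\sO(X)$, two general linear combinations $f_1,f_2$ of them have $L$ as a component of their common zero locus. They Poisson commute, since they are pulled back from $X$.

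The singularities of $M$ are canonical. By \cite[Corollary 1.14]{Rei80}, an analytic neighbourhood of a general point of $L$ has the form $U/\Gamma$, where $U$ is a neighbourhood of the origin in $\bC^{2n-2}\times\bC^2$ and $\Gamma\subset\mathrm{SL}_2$ is a non-trivial finite group. The pull-back of $\omega$ extends to a $\Gamma$-invariant form on $U$. It is non-degenerate in codimension one, hence everywhere. The inverse image of $L$ is the fixed locus $U^\Gamma$, which is a symplectic submanifold of dimension $2n-2$. This contradicts Lemma \ref{l.commuting}.\qed

\section{Cotangent bundles of spherical spaces}\label{s.spherical}

The goal of this section is Theorem \ref{t.spherical}. The idea of deriving finite generation from the minimal model program comes from \cite{FL25}. We apply it to the logarithmic cotangent bundle, relative to its moment map.

\subsection{Setup}

Let $X$ be a spherical homogeneous space of $G$, of dimension $n$. Choose a smooth projective toroidal compactification $\overline X$. Its boundary $D=\sum D_i$ has simple normal crossings, and $\fg$ generates $T_{\overline X}(-\log D)$ at every point (see \cite[\S\,2.2]{BB96} and \cite{Bri09}). Consequently, the total space $E$ of $\Omega_{\overline X}(\log D)$ is a subbundle of $\overline X\times\fg^*$, and the moment map extends to a projective morphism
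\[
\mu\colon E\longrightarrow\fg^*.
\]
Let $\nu\colon E\to N$ be the morphism with connected fibers in its Stein factorization, so that $N$ is affine. Let $\cD=\sum\cD_i$ be the inverse image of $D$ in $E$. Then $E\setminus\cD=T^*X$. In local coordinates, one sees that $\omega^n$ has divisor $-\cD$, so
\begin{equation}\label{eq.CY}
K_E+\cD\sim0.
\end{equation}

\subsection{Geometry of the moment map}

The description of the general fiber in the next lemma is due to Knop \cite{Kno94}; see also \cite{Bri09}. We give a proof of the form that we need. A \emph{stratum} of $\cD$ is a component of an intersection of some of the $\cD_i$.

\begin{lem}\label{l.toric}
Every stratum of $\cD$ dominates $N$. A general fiber $F$ of $\nu$ is a smooth projective toric variety with toric boundary $\cD|_F$.
\end{lem}

\begin{proof}
Let $Y=G\cdot y\cong G/Q$ be a closed orbit in $\overline X$, and let $D_1,\dots,D_r$ be the components of $D$ through $y$. The parabolic subgroup $Q$ acts on their normal lines at $y$ by characters $\chi_1,\dots,\chi_r$. Since $\fg$ generates the logarithmic tangent space at $y$, the orbit $Y$ has codimension $r$, the $\chi_i$ are linearly independent, and
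\[
E_y=\fa\oplus\fq^\perp\subset\fg^*,\qquad \fa\coloneqq\langle d\chi_1,\dots,d\chi_r\rangle.
\]
Here $d\chi_i$ is extended by zero on the nilradical of an opposite parabolic subalgebra. Under an invariant identification $\fg^*\cong\fg$, the space $\fq^\perp$ is the nilradical of $\fq$, and $\fa$ is central in a Levi subalgebra.

The map $\mu\colon E|_Y=G\times_Q E_y\to\fg^*$ has a finite fiber over a Richardson element of $\fq^\perp$. Hence it is generically finite, and $\dim\mu(E|_Y)=2n-r$. On the other hand, the map $\fa\to\fg^*/\!/G$ is finite, so there are invariants $\varphi_1,\dots,\varphi_r\in\bC[\fg^*]^G$ that are algebraically independent on $\fa$. The Hamiltonian vector fields of the $\mu^*\varphi_j$ on $T^*X$ are generically independent and tangent to the fibers of $\mu$. This gives $\dim N\leq2n-r$. Therefore $E|_Y$ dominates $N$ and $\dim F=r$. Every stratum contains $E|_Y$ for some closed orbit $Y$, which proves the first assertion.

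After a translation by $G$, the general fiber $F$ passes through a general point $\xi\in E_y$, where it meets $E|_Y$ transversally. The identity component $Q_\xi^\circ$ of the stabilizer preserves $F$ and acts on $T_\xi F$ with weights $\chi_1,\dots,\chi_r$. Each differential $d_\xi\varphi_j\in\fg$ stabilizes $\xi$. It lies in $\fq$, because $\varphi_j|_{E_y}$ factors through the projection to $\fa$. The Jacobian matrix $(d\chi_i(d_\xi\varphi_j))$ is invertible for general $\xi$. Thus the $\chi_i$ remain independent on $Q_\xi^\circ$, and so on a maximal torus of it. This torus has a dense orbit in $F$.

Finally, the reduced invariant divisor $\cD|_F$ is anticanonical by \eqref{eq.CY}. So it is the whole toric boundary.
\end{proof}

\begin{lem}\label{l.klt}
The divisor $\cD$ is big over $N$, and there is an effective $\bQ$-divisor $\Delta$ such that $(E,\Delta)$ is klt and $K_E+\Delta\sim_\bQ0$.
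\end{lem}

\begin{proof}
As an abstract scheme with a divisor, the geometric generic fiber of $\nu$ is isomorphic to a very general fiber. By Lemma \ref{l.toric}, it carries an ample divisor that is a combination of all boundary components with positive coefficients. Each $\cD_i$ is irreducible and dominates $N$, so the sum of the Galois conjugates of this ample divisor is the restriction of some
\[
H=\sum a_i\cD_i,\qquad a_i>0.
\]
In particular, $\cD$ is big over $N$.

As $N$ is affine, after replacing $H$ by a multiple we may assume that $|H|$ has no base point over a dense open subset of $N$. By Lemma \ref{l.toric}, a general $\Theta\in|H|$ then contains no stratum of $\cD$. For a small rational $\epsilon>0$, the pair $(E,\cD+2\epsilon\Theta)$ is thus log canonical, while $(E,\cD-2\epsilon H)$ is klt. The average $\Delta\coloneqq\cD-\epsilon H+\epsilon\Theta$ of these two boundaries has the required properties.
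\end{proof}

\subsection{Proof of Theorem \ref{t.spherical}}

For a small rational $\delta>0$, the pair $(E,\Delta+\delta\cD)$ is klt, and its log canonical divisor is $\bQ$-linearly equivalent to the relatively big divisor $\delta\cD$. By \cite[Theorem 1.2]{BCHM}, the algebra
\[
R\coloneqq\bigoplus_{m\geq0}H^0(E,m\cD)
\]
is finitely generated, and $E'\coloneqq\Proj R$ is the log canonical model of the pair over $N$. In particular, $E\dashrightarrow E'$ is a birational map that extracts no divisor. Moreover, $E'$ underlies a klt pair, so it has rational singularities \cite[Theorem 5.22]{KM98}.

Let $s\in R_1$ be the section defining $\cD$. Then $S(X)$ is the degree zero part of $R[s^{-1}]$. Hence $S(X)$ is finitely generated, and $M=\ac{X}$ is the complement in $E'$ of the birational transform of $\cD$. Every prime divisor of $M$ therefore comes from $T^*X$. So $\omega$ is regular and non-degenerate in codimension one on $M$, and thus on all of $M_{\reg}$. In particular, $K_M\sim0$. A variety with rational Gorenstein singularities and a symplectic form on its smooth locus is symplectic by \cite[Theorem 6]{Nam01a}.\qed

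\section{Tensors of negative degree}\label{s.negative}

In this section, a \emph{graded variety} is a normal irreducible variety with a $\bC^*$-action. We allow rational degrees. A \emph{cone} is an affine graded variety whose coordinate ring is generated in positive degrees. A \emph{negative tensor} on a graded variety $W$ is a non-zero tensor on $W_{\reg}$ that is homogeneous of negative degree. The existence of such a tensor is unaffected by removing an invariant closed subset of codimension at least two. Negative tensors pull back under equivariant \'etale maps.

On minimal nilpotent orbits, such tensors arise as symbols of the operators studied in \cite{AB97}. We show that they are necessary for finite generation, and that certain slices have none.

\subsection{An obstruction to finite generation}

\begin{prop}\label{p.negative}
Let $W$ be a cone of dimension $n>0$. If $S(W_{\reg})$ is finitely generated, then $W$ has a negative tensor.
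\end{prop}

\begin{proof}
We use the notation of \S\,\ref{ss.setup} with $X=W_{\reg}$. Suppose that $S(X)$ has only non-negative degrees. Then the quotient $M/\!/\bC^*$ is identified with the fixed locus $M_0$. This locus lies in $B$: at a fixed point of $T^*X$ the tangent weights would be non-negative and, since $\omega$ is invariant, symmetric about zero, forcing the action to be trivial.

A general fiber $\Phi$ of $M\to M_0$ therefore has dimension $k\geq2$, and $\dim(\Phi\cap B)\leq k-2$. The action contracts $\Phi$ to a point. Cutting by homogeneous functions, we find an irreducible invariant closed surface in $\Phi$ that meets $B$ only at this point. Let $\Phi'$ be its normalization with the vertex removed. It is a smooth surface mapping equivariantly to $T^*X$, and $C=\Phi'/\bC^*$ is a smooth projective curve.

Let $\theta$ be the vector field generating the action. The function $h=\eta(\theta)$ is invariant and non-zero, so it is a non-zero constant on $\Phi$. Choose a non-zero function $g$ of degree $m>0$ on $\Phi'$. The form
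\[
\frac{dg}{g}-\frac{m}{h}\,\eta
\]
on $\Phi'$ is invariant and kills $\theta$. Hence it descends to a rational form on $C$. Its poles are exactly the images of the zeros of $g$, and they are simple with positive residues. Since $g$ has a zero on $\Phi'$, this contradicts the residue theorem.
\end{proof}

\begin{cor}\label{c.slice}
Let $Z$ be a normal affine variety whose germ at some point is smoothly equivalent to the germ of a cone $\Sigma$ of positive dimension at its vertex. If $\Sigma$ has no negative tensor, then $S(Z_{\reg})$ is not finitely generated.
\end{cor}

\begin{proof}
On a normal variety, let $\mathscr S_p$ be the reflexive hull of $\Sym^pT$, and consider the coherent sheaves
\[
\mathscr Q_p\coloneqq\mathscr S_p\Big/\sum_{0<i<p}\mathscr S_i\,\mathscr S_{p-i},\qquad p\geq2.
\]
For an affine variety, finite generation means that $\mathscr Q_p=0$ for $p\gg0$. The formation of $\mathscr Q_p$ commutes with pull-back by \'etale maps and by projections with fiber an affine space, hence by smooth maps.

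If $S(Z_{\reg})$ is finitely generated, the sheaf $\mathscr Q_p$ on $\Sigma$ thus vanishes at the vertex for $p\gg0$. Its support is closed and invariant, so it is empty. Then $S(\Sigma_{\reg})$ is finitely generated, contrary to Proposition \ref{p.negative}.
\end{proof}

\subsection{Reduction to surfaces}

Our basic examples without negative tensors are the following surfaces. The case of the cubic cone goes back to Bernstein, Gelfand and Gelfand \cite{BGG72}.

\begin{lem}\label{l.surface}
Let $m_1,m_2,m_3$ be positive integers with $\sum1/m_i\leq1$. Then the cone $\Gamma=\{u_1^{m_1}+u_2^{m_2}+u_3^{m_3}=0\}$, graded by $\deg u_i=1/m_i$, has no negative tensor.
\end{lem}

\begin{proof}
On $\Gamma\setminus\{0\}$, the Euler field spans a trivial line subbundle of the tangent bundle, with a generator of degree zero. The quotient is the anticanonical bundle. It is generated by the inverse of the residue form, which has degree $1-\sum1/m_i\geq0$. So $\Sym^pT$ is filtered by trivial line bundles with generators of non-negative degree. The lemma follows, since all functions on $\Gamma\setminus\{0\}$ have non-negative degrees.
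\end{proof}

We next give two ways to transfer negative tensors to a variety of smaller dimension. Let $V$ be a graded variety, and let $z_1,\dots,z_s$ be homogeneous functions whose zero divisors are non-empty, reduced and without common components. After removing a subset of codimension at least two, we assume that $V$ is smooth and that these divisors are smooth and disjoint. For positive integers $l_i$, consider the smooth irreducible varieties
\begin{equation}\label{eq.XGamma}
\begin{aligned}
X&\coloneqq\{x_iy_i^{l_i}=z_i\text{ for all }i\}\subset V\times\bC^{2s},\\
\Gamma&\coloneqq\{u_i^{l_i+1}=z_i\text{ for all }i\}\subset V\times\bC^s,
\end{aligned}
\end{equation}
graded so that $\deg x_i=\deg y_i=\deg u_i$. The torus $T=(\bC^*)^s$ acts on $X$ by $(x_i,y_i)\mapsto(t_i^{l_i}x_i,t_i^{-1}y_i)$. For a subtorus $K\subset T$, let $N_K\subset T^*X$ be the scheme-theoretic zero fiber of the moment map of $K$.

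\begin{lem}\label{l.torus}
If some $N_K$ carries a non-zero function of negative degree, then $\Gamma$ has a negative tensor. In particular, this holds if $X$ has a negative tensor.
\end{lem}

\begin{proof}
The stabilizers in $T$ are finite outside the codimension two subset $\bigcup_i\{x_i=y_i=0\}$, along which they have dimension one. So $N_K$ is a vector bundle of corank $\dim K$ outside this subset, and the rest of $N_K$ has smaller dimension. Hence each $N_K$ is an irreducible and generically reduced local complete intersection, and therefore integral.

If $K\subset K'$ and $\dim K'=\dim K+1$, then $N_{K'}$ is cut out in $N_K$ by one function of degree zero. We divide the given function by the highest possible power of this equation and restrict it to $N_{K'}$. Repeating this, we obtain a non-zero function $F$ of negative degree on $N_T$. We may assume that $F$ is an eigenvector of $T$.

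Embed $\Gamma$ in $X$ by $x_i=y_i=u_i$. Along $\Gamma$, the homogeneous vector fields $v_i=l_i\partial_{x_i}-\partial_{y_i}$ are tangent to $X$ and span a complement to $T_\Gamma$. Their annihilator is thus equivariantly isomorphic to $T^*\Gamma$. The action of $T$ is generated along $\Gamma$ by the fields $u_iv_i$. So this copy of $T^*\Gamma$ lies in $N_T$, and it equals $N_T|_\Gamma$ where $u_1\cdots u_s\neq0$. As $T\cdot\Gamma$ is dense in $X$, the set $T\cdot T^*\Gamma$ is dense in $N_T$. Hence $F|_{T^*\Gamma}\neq0$.
\end{proof}

\begin{lem}\label{l.unipotent}
Let $X$ be a smooth graded variety, and let $\partial$ be a vector field of degree zero that has no zeros in codimension one and acts locally nilpotently on $S(X)$. Let $\phi\colon X\to W$ be an equivariant morphism of graded varieties. Assume that the complement of $\phi(X)$ has codimension at least two, and that the general fibers of $\phi$ are irreducible curves tangent to $\partial$.

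If $F$ is a negative tensor of minimal order on $X$, then the last non-zero term of the sequence $F,\partial F,\partial^2F,\dots$ pushes forward to a negative tensor on $W$.
\end{lem}

\begin{proof}
Call this term $F'$. Regarded as a function on $T^*X$, the field $\partial$ defines a reduced irreducible hypersurface. If $F'$ vanished on it, then $F'/\partial$ would be a negative tensor of smaller order. Over a general point of $X$, this hypersurface is $\phi^*T^*W$. So $d\phi(F')$ is a non-zero regular section of $\phi^*\Sym^pT_W$ over $\phi^{-1}(W_{\reg})$, where $p$ is the order of $F$. Since $\partial F'=0$, it is constant along the general fibers, and thus it is the pull-back of a rational tensor on $W$. That tensor has no poles, because $\phi(X)$ contains a general point of every prime divisor of $W$.
\end{proof}

\subsection{Slices in the nilpotent cone}

\begin{prop}\label{p.nilcone}
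Let $\kappa=(d-2,2)$ with $d\geq6$, or let $\kappa=(3,1,1)$ and $d=5$. Along $\cO_\kappa$, the nilpotent cone of $\fsl_d$ is smoothly equivalent to a cone $\Sigma$ without negative tensors.
\end{prop}

The cyclic cover in the proof is motivated by \cite{BBFJLS}. It is shown there that for $\kappa=(d-2,2)$ the singularity of the $d$-fold cover carries an action of $\mathrm{SL}_2$. We only need one vector field, which we write down directly.

\begin{proof}
\emph{Step 1: equations.} Consider the polynomial matrices
\[
\operatorname{diag}(z^{\kappa_i})+(p_{ij}(z)),\qquad \deg p_{ij}<\min(\kappa_i,\kappa_j).
\]
Their cokernels form a miniversal deformation of the module $\bigoplus\bC[z]/(z^{\kappa_i})$, that is, a transversal slice to $\cO_\kappa$ in $\mathfrak{gl}_d$ (see \cite{MV22}). Its nilpotent part $\Sigma$ is defined by the condition that the determinant equals $z^d$. We eliminate the diagonal entry of degree $d-2$. For $\kappa=(3,1,1)$, the remaining coordinates are $e\in\bC$, $A\in\fsl_2$, a column vector $x\in\bC^2$ and a row vector $y\in\bC^2$. With $\tau=z-e$ and $\Delta=-\det A$, the condition reads
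\begin{equation}\label{eq.slice}
y(A+\tau)x\equiv(e+\tau)^d\pmod{\tau^2-\Delta}.
\end{equation}
We give $e$ and $A$ degree $2$, and $x$ and $y$ degree $4$. For $\kappa=(d-2,2)$, the condition is $(a+b\tau)(a'+b'\tau)\equiv(e+\tau)^d$ modulo $\tau^2-\Delta$. This is again \eqref{eq.slice}, with
\[
A=\begin{pmatrix}0&\Delta\\1&0\end{pmatrix},\qquad x=\begin{pmatrix}a\\b\end{pmatrix},\qquad y=(b',a').
\]
Here $\deg e=2$, $\deg\Delta=4$, $\deg a=\deg a'=d$ and $\deg b=\deg b'=d-2$.

\emph{Step 2: a cyclic cover.} We treat both cases together. Let $P(x)=\det(x,Ax)$, and let $P'(y)$ be the determinant with rows $yA$ and $y$. By \eqref{eq.slice},
\[
P(x)P'(y)=(yAx)^2-\Delta(yx)^2=(e^2-\Delta)^d.
\]
Adjoin coordinates $q,Q$ of degree $2$ satisfying
\[
q^d=P(x),\qquad Q^d=P'(y),\qquad qQ=e^2-\Delta,\qquad(q,Q)\neq(0,0).
\]
The resulting variety $X$ is \'etale over $\Sigma$. It has a projection $\phi$ to the normal hypersurface
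\[
W\coloneqq\{(A,x,q)\mid P(x)=q^d\}.
\]
Where $q\neq0$, the vectors $x,Ax$ form a basis, so \eqref{eq.slice} determines $y$. Hence the open subset $X_q=\{q\neq0\}$ equals $W_q\times\bC$, with $e$ as the last coordinate. The subset $X_Q$ has the symmetric description, so $X$ is smooth and irreducible.

The vector field $\partial=q\,\partial/\partial e$ on $X_q$ has degree zero and acts locally nilpotently on $S(X_q)$. Differentiating the equations gives
\[
\partial A=0,\qquad\partial e=q,\qquad\partial Q=2e,\qquad\partial y=d\,Q^{-1}y(e-A).
\]
So $\partial$ is regular on $X_Q$ as well, and it can vanish only on the codimension two subset $\{e=\Delta=0\}$ of $X_Q$.

The image of $\phi$ contains $W_q$. At a general point of the divisor $\{q=0\}$ of $W$, we have $x\neq0$ and $Ax=tx$ with $t\neq0$. Take $e=t$, and choose $y$ with $yx=(2t)^{d-1}$ that is not an eigenvector of $A$. Then \eqref{eq.slice} holds and $P'(y)\neq0$, so this point also lies in $\phi(X)$. Thus Lemma \ref{l.unipotent} applies to $\phi$. From now on, suppose that $\Sigma$ has a negative tensor. Then so does $X$.

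\emph{Step 3: the case $\kappa=(d-2,2)$.} The variety $X$ has a second grading $\wt$. It gives $a,b$ weight $d$, gives $a',b'$ weight $-d$, gives $q,Q$ weights $2,-2$, and gives $e,\Delta$ weight zero. The involution $(a,b,q)\leftrightarrow(a',b',Q)$ preserves $\deg$ and reverses $\wt$. So we can choose a negative tensor of minimal order that is homogeneous of non-negative weight. As $\wt\partial=2$, Lemma \ref{l.unipotent} yields a tensor with $\deg<0$ and $\wt\geq0$ on
\[
W=\{\Delta b^2=a^2-q^d\}.
\]
Since $d\geq6$, this tensor is also negative for the grading
\[
\deg'\coloneqq\frac1{12}\deg-\Bigl(\frac1{12}-\frac1{2d}\Bigr)\wt.
\]
In this grading, $a,b,\Delta,q$ have degrees $\frac12,\frac13,\frac13,\frac1d$. Lemma \ref{l.torus}, with $V=\bC^2$, $z_1=a^2-q^d$ and $l_1=2$, now gives a negative tensor on $\{u^3=a^2-q^d\}$. This contradicts Lemma \ref{l.surface}.

\emph{Step 4: the case $\kappa=(3,1,1)$.} By Lemma \ref{l.unipotent}, there is a negative tensor on
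\[
W=\{c_0x_1^2+2c_1x_1x_2+c_2x_2^2=q^5\},
\]
where $c_0,c_1,c_2$ are linear coordinates on $\fsl_2$. The vector field $x_2\partial_{x_1}-c_0\partial_{c_1}-2c_1\partial_{c_2}$ has degree zero, has no zeros in codimension one, and generates an action of the additive group on $W$. The invariants $c_0$, $x_2$, $q$, $\Delta=c_1^2-c_0c_2$ and $w=c_0x_1+c_1x_2$ define a map to
\[
W'\coloneqq\{w^2=\Delta x_2^2+c_0q^5\}.
\]
This map is a principal bundle outside the codimension two subset $\{c_0=x_2=0\}$. Applying Lemma \ref{l.unipotent} to $W_{\reg}\to W'$, we obtain a negative tensor on $W'$.

We have $\deg\Delta=\deg x_2=4$ and $\deg c_0=\deg q=2$. So Lemma \ref{l.torus} applies with $V=\{w^2=z_1+z_2\}$ and $(l_1,l_2)=(2,5)$. It gives a negative tensor on $\{w^2=u_1^3+u_2^6\}$, again contradicting Lemma \ref{l.surface}.
\end{proof}

\subsection{Hypertoric slices}

\begin{prop}\label{p.hypertoric}
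If $\lambda$ has at least four distinct non-zero parts, then $\overline{\cO}_\lambda$ is smoothly equivalent at some point to a cone $\Sigma$ of positive dimension without negative tensors.
\end{prop}

\begin{proof}
\emph{Step 1: equations.} Let $p_1>\dots>p_5\geq0$ be the five largest values among the $\lambda_i$, and let $a,b,c\geq1$ be the multiplicities of $p_2,p_3,p_4$. Form $\kappa$ by replacing one part $p_1$ by $p_1-1$ and one part $p_5$ by $p_5+1$. By \cite{Maf05}, the slice $\Sigma$ to $\cO_\kappa$ in $\overline{\cO}_\lambda$ is an affine quiver variety of type A. Its framing at the vertex $j$ is the multiplicity of $j$ in $\kappa$, and its dimension at $j$ is $\sum_{k\leq j}(\kappa^t_k-\lambda^t_k)$. In our case, this dimension is $1$ for $p_5<j<p_1$ and $0$ otherwise.

So $\Sigma$ is the hypertoric variety of the following graph. Take the path with vertices $p_5+1,\dots,p_1-1$, and join an extra vertex to
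\[
p_1-1,\ p_2,\ p_3,\ p_4,\ p_5+1\qquad\text{by}\qquad1,\ a,\ b,\ c,\ 1
\]
edges, respectively. Let $\Lambda$ be the lattice of integral cycles of the graph, and let $V=\Lambda\otimes\bC$. Each oriented edge $\varepsilon$ defines a linear form $z_\varepsilon$ on $V$. Then $\Sigma$ is a torus quotient of $\{x_\varepsilon y_\varepsilon=z_\varepsilon\text{ for all }\varepsilon\}$, with
\[
\sO(\Sigma)=\bigoplus_{\chi\in\Lambda}\sO(V)\,r_\chi,\qquad r_\chi=\prod_\varepsilon x_\varepsilon^{\max(z_\varepsilon(\chi),0)}\,y_\varepsilon^{\max(-z_\varepsilon(\chi),0)}.
\]
We give all $x_\varepsilon,y_\varepsilon$ degree one. For a suitable orientation, the distinct forms among the $z_\varepsilon$ are pairwise non-proportional. They can be named $\alpha,\beta,f_k,g_k,h_k$ so that $V$ is defined by
\begin{equation}\label{eq.flows}
\alpha=f_0+\dots+f_a,\qquad\beta-\alpha=g_1+\dots+g_b,\qquad\beta=h_0+\dots+h_c.
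\end{equation}
Here $\alpha$ belongs to the edges of the path between $p_2$ and $p_3$, and $\beta$ to those between $p_3$ and $p_4$.

\emph{Step 2: reduction to three quadrics.} Suppose that $\Sigma$ has a negative tensor. List the distinct forms as $z_1,\dots,z_s$, and form $X$, $\Gamma$ and $T$ as in \eqref{eq.XGamma}, with all $l_i=1$. Setting $(x_\varepsilon,y_\varepsilon)=(x_i,y_i)$ whenever $z_\varepsilon=z_i$ defines a morphism $\psi\colon X\to\Sigma$ over $V$. It is equivariant for a surjection $T\to T'\coloneqq\operatorname{Hom}(\Lambda,\bC^*)$. The dual of this surjection is $\chi\mapsto(n_iz_i(\chi))_i$, where $n_i$ is the number of edges with $z_\varepsilon=z_i$. Let $K$ be the identity component of its kernel. Since $K$ contains no coordinate subtorus, $N_K$ is a vector bundle over $X$.

Consider a point of $X$ at which no pair $(x_j,y_j)$ vanishes. For some $i$, it lies over $V'=\{z_j\neq0\text{ for }j\neq i\}$, and by symmetry we may assume that $x_i\neq0$. Choose a basis $\chi_1,\dots,\chi_m$ of $\Lambda$ with $z_i(\chi_1)=1$ and $z_i(\chi_k)=0$ for $k>1$. The functions $r_{\chi_k}$ do not vanish at the image of our point. After inverting them and the $z_j$ with $j\neq i$, the ring $\sO(\Sigma)$ becomes $\sO(V')[r_{\chi_1}^{\pm1},\dots,r_{\chi_m}^{\pm1}]$. Thus $\psi$ is locally an equivariant map $V'\times T\to V'\times T'$ over $V'$.

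It follows that, outside a subset of codimension two in $X$, the map $\psi$ is a submersion to $\Sigma_{\reg}$ and $\psi^*T^*\Sigma_{\reg}=N_K$. So our tensor defines a non-zero function of negative degree on $N_K$. By Lemma \ref{l.torus}, there is a negative tensor on $\Gamma=\Gamma(a,b,c)$. Up to codimension two, this variety is obtained from \eqref{eq.flows} by replacing each variable by a square:
\[
\sigma^2=\sum_{k=0}^aF_k^2,\qquad\rho^2-\sigma^2=\sum_{k=1}^bG_k^2,\qquad\rho^2=\sum_{k=0}^cH_k^2.
\]

\emph{Step 3: reduction to a surface.} If $a\geq2$, write $F_0^2+F_1^2=xy$ with $x,y=F_0\pm\sqrt{-1}F_1$. The first equation becomes $xy=z$, where $z=\sigma^2-\sum_{k\geq2}F_k^2$ is a function on the variety defined by the other two equations in the remaining variables. That variety is again a normal cover of a vector space, branched along distinct hyperplanes. The function $z$ is the pull-back of a linear form defining none of these hyperplanes, so its divisor is reduced. Lemma \ref{l.torus} replaces $xy$ by a single square and gives a negative tensor on $\Gamma(a-1,b,c)$. The same argument lowers $b$ and $c$, so $\Gamma(1,1,1)$ has a negative tensor.

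Finally, consider the variety
\[
\{xy=\sigma,\quad x'y'=\rho,\quad\rho^2-\sigma^2=G_1^2\},
\]
with $x,y,x',y'$ of degree $\frac12$. The formulas $F_0\pm\sqrt{-1}F_1=x^2,y^2$ and $H_0\pm\sqrt{-1}H_1=x'^2,y'^2$ define a finite map from it to $\Gamma(1,1,1)$, which is \'etale in codimension one. We pull the tensor back and apply Lemma \ref{l.torus} over the quadric cone $\{\rho^2-\sigma^2=G_1^2\}$, with $(z_1,z_2)=(\sigma,\rho)$. The result is a negative tensor on $\{u_2^4-u_1^4=G_1^2\}$, contradicting Lemma \ref{l.surface}.
\end{proof}

\section{Proofs of Theorems \ref{t.main} and \ref{t.nonfg}}\label{s.proofs}

\subsection{The zero section of a symplectic resolution}

Let $\cO$ be a non-zero nilpotent orbit such that $M=\ac{\cO}$ is a symplectic variety. The variety $Z=\Spec\sO(\cO)$ is the normalization of $\overline\cO$. It is also the fixed locus of the fiberwise scaling on $M$. This fixed locus is used in \cite{FL26a} to detect singularities of affine closures. Here we study the corresponding locus in a resolution.

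\begin{lem}\label{l.zero}
Let $Y\to M$ be a symplectic resolution, and let $Z_Y\subset Y$ be the closure of the zero section $\cO\subset T^*\cO$.
\begin{enumerate}
\item The complements of $T^*\cO$ in $Y$ and of $\cO$ in $Z_Y$ have codimension at least two. In particular, $\Pic(Y)=\Pic(Z_Y)=\Pic(\cO)$.
\item The map $Z_Y\to Z$ is a symplectic resolution.
\item An open neighbourhood of $Z_Y$ in $Y$ is isomorphic to $T^*Z_Y$, with $Z_Y$ as the zero section.
\end{enumerate}
\end{lem}

\begin{proof}
By Theorem \ref{t.terminal}, $M$ is terminal. So the crepant morphism $Y\to M$ is small, and it is an isomorphism over $T^*\cO$. Hence $Y=\Proj\bigoplus_{m\geq0}H^0(T^*\cO,H^{\otimes m})$ for a line bundle $H$ pulled back from $\cO$. The fiberwise scaling therefore lifts to $Y$.

The variety $Z_Y$ is a component of the fixed locus, so it is smooth and projective over $Z$. It is Lagrangian and all its normal weights are equal to one, since this holds along $\cO$. By \cite{BB73}, its attracting set is open in $Y$ and isomorphic to its normal bundle $T^*Z_Y$. The part of this bundle over $Z_Y\setminus\cO$ lies in $Y\setminus T^*\cO$, so $Z_Y\setminus\cO$ has codimension at least two. The Kostant--Kirillov--Souriau form thus extends to a symplectic form on $Z_Y$.
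\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{t.main}]
Statement \ref{i.main1} follows from Theorem \ref{t.spherical}, and terminality follows from Theorem \ref{t.terminal}. Suppose that $M$ has a symplectic resolution $Y$.

By \cite{Fu03}, every symplectic resolution of $Z$ is the cotangent bundle of a flag variety. So $Z_Y\cong T^*(G/P)$, where $P\neq G$ because $\cO\neq0$. Let $C_1,\dots,C_k$ be the Schubert lines of $G/P\subset Z_Y$, and let $L_1,\dots,L_k$ be the dual basis of $\Pic(Z_Y)=\Pic(\cO)$. The positive combinations of the $L_j$ are ample on $Z_Y$.

We first change the resolution. Since $Y\to M$ is small, every divisor class is movable over $M$. By \cite[Corollary 1.1.5]{BCHM}, the space $\Pic(\cO)\otimes\mathbb R$ is covered by finitely many rational polyhedral cones, the nef cones of the small projective $\bQ$-factorializations of $M$. Let $H$ be a general positive combination of $L_2,\dots,L_k$, with $H=0$ if $k=1$. Then there is a $\bQ$-factorialization $Y'$ on which $H+\epsilon L_1$ is ample for all small $\epsilon>0$. In particular, $H$ is nef on $Y'$.

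Combine the lift of the scaling of $\cO$ with a large multiple of the fiberwise scaling. This makes $M$ a cone on which $\omega$ has positive weight. For such a symplectic variety, one $\bQ$-factorial terminalization is smooth if and only if all of them are \cite[Corollary 31]{Nam08}. So $Y'$ is a symplectic resolution. Moreover $Z_{Y'}=Z_Y$, because both are small resolutions of $Z$ on which $H+\epsilon L_1$ is ample.

Put $C=C_1$. The symplectic form of $Z_Y$ and Lemma \ref{l.zero} give an embedding
\[
\sO_C(2)\cong T_C\subset T_{Z_Y}|_C\cong T^*Z_Y|_C\subset Y'
\]
of total spaces. The total space $S^\circ$ of $\sO_C(2)$ has only constant functions. It is therefore contracted to a point of $M$, and its closure in $Y'$ is projective. On the other hand, $S^\circ$ is the complement of the negative section in the Hirzebruch surface $\mathbb F_2$. On $\mathbb F_2$, the curve $C$ is linearly equivalent to the negative section plus twice a fiber. Resolve $\mathbb F_2\dashrightarrow Y'$ by blowing up points outside $S^\circ$, pull back this relation, and push it forward to $Y'$. We obtain
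\[
C\equiv2\ell+R,
\]
where $\ell$ is the closure of a general fiber of $S^\circ\to C$ and $R$ is an effective sum of complete curves.

Since $H$ is nef and $H\cdot C=0$, we have $H\cdot\ell=H\cdot R=0$. The ampleness of $H+\epsilon L_1$ then gives $L_1\cdot\ell>0$ and $L_1\cdot R\geq0$. But $L_1$ is a line bundle on the smooth variety $Y'$, so $L_1\cdot\ell$ is an integer. Hence $1=L_1\cdot C\geq2$, which is absurd.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.min}]
Only factoriality remains to be proved. As in \cite[\S\,4.4]{FL26b}, we have $\Cl(\ac{\cO})=\Pic(T^*\cO)=\Pic(\cO)$. The orbit $\cO$ is the $\bC^*$-bundle over the adjoint variety associated with the highest root. Outside types A and C, this root is a fundamental weight, so it generates the Picard group of the adjoint variety. Hence $\Pic(\cO)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.nonfg}]
The variety $Z=\overline\cO_\lambda$ is normal \cite{KP79}, and $S(\cO_\lambda)=S(Z_{\reg})$. Case \ref{i.four} follows from Corollary \ref{c.slice} and Proposition \ref{p.hypertoric}.

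In the other cases, put $d=\lambda_i-\lambda_{i+1}$ and remove two boxes from row $i$ of the Young diagram of $\lambda$. In case \ref{i.gap6}, add both to row $i+1$. In case \ref{i.gap5}, add one to each of the rows $i+1$ and $i+2$. Call the new partition $\lambda'$. By \cite[Proposition 3.1]{KP81}, erasing common initial rows and columns of $\lambda$ and $\lambda'$ preserves the smooth equivalence class of $\overline\cO_\lambda$ along $\cO_{\lambda'}$. We erase the first $i-1$ rows and then the first $\lambda_{i+1}$ columns. This turns $\lambda$ into $(d)$, and it turns $\lambda'$ into $(d-2,2)$ or $(3,1,1)$. Corollary \ref{c.slice} and Proposition \ref{p.nilcone} now apply.

If none of the three conditions holds, then $\lambda$ has at most three distinct non-zero parts, the smallest is at most $4$, and consecutive ones differ by at most $5$. So $\lambda_1\leq14$, and $\lambda=(n)$ forces $n\leq4$.
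\end{proof}

\begin{thebibliography}{BCHM10}

\bibitem[AB97]{AB97} A.~Astashkevich and R.~Brylinski. Exotic differential operators on complex minimal nilpotent orbits. arXiv:q-alg/9711023, 1997.

\bibitem[Bea00]{Bea00} A.~Beauville. Symplectic singularities. \emph{Invent. Math.}, 139:541--549, 2000.

\bibitem[BBF+23]{BBFJLS} G.~Bellamy, C.~Bonnaf\'e, B.~Fu, D.~Juteau, P.~Levy and E.~Sommers. A new family of isolated symplectic singularities with trivial local fundamental group. \emph{Proc. Lond. Math. Soc.}, 126, 2023. arXiv:2112.15494.

\bibitem[BGG72]{BGG72} I.~N. Bernstein, I.~M. Gelfand and S.~I. Gelfand. Differential operators on a cubic cone. \emph{Russian Math. Surveys}, 27:169--174, 1972.

\bibitem[Bia73]{BB73} A.~Bia{\l}ynicki-Birula. Some theorems on actions of algebraic groups. \emph{Ann. of Math.}, 98:480--497, 1973.

\bibitem[BB96]{BB96} F.~Bien and M.~Brion. Automorphisms and local rigidity of regular varieties. \emph{Compositio Math.}, 104:1--26, 1996.

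\bibitem[BCHM10]{BCHM} C.~Birkar, P.~Cascini, C.~Hacon and J.~McKernan. Existence of minimal models for varieties of log general type. \emph{J. Amer. Math. Soc.}, 23:405--468, 2010.

\bibitem[Bri09]{Bri09} M.~Brion. Vanishing theorems for Dolbeault cohomology of log homogeneous varieties. \emph{Tohoku Math. J.}, 61:365--392, 2009.

\bibitem[Fu03]{Fu03} B.~Fu. Symplectic resolutions for nilpotent orbits. \emph{Invent. Math.}, 151:167--186, 2003.

\bibitem[FL25]{FL25} B.~Fu and J.~Liu. The affine closure of cotangent bundles of horospherical spaces. arXiv:2502.06383, 2025.

\bibitem[FL26a]{FL26a} B.~Fu and J.~Liu. Hamiltonian reductions as affine closures of cotangent bundles. arXiv:2601.03068, 2026.

\bibitem[FL26b]{FL26b} B.~Fu and J.~Liu. A connection between minimal nilpotent orbits of types A and D via Hamiltonian reduction. arXiv:2605.03421, 2026.

\bibitem[Gan24]{Gan24} T.~Gannon. Proof of the Ginzburg--Kazhdan conjecture. \emph{Adv. Math.}, 448, 2024.

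\bibitem[Gra26]{Gra26} N.~Grantcharov. Cohomology on cotangent bundles of partial flag varieties in type A. With an appendix joint with T.~Gannon. arXiv:2609.04670, 2026.

\bibitem[Gro97]{Gro97} F.~D. Grosshans. \emph{Algebraic homogeneous spaces and invariant theory}. Lecture Notes in Math. 1673. Springer, 1997.

\bibitem[Jia21]{Jia21} B.~Jia. The affine closure of $T^*(\mathrm{SL}_n/U)$. arXiv:2112.08649, 2021.

\bibitem[Kno94]{Kno94} F.~Knop. The asymptotic behavior of invariant collective motion. \emph{Invent. Math.}, 116:309--328, 1994.

\bibitem[KM98]{KM98} J.~Koll\'ar and S.~Mori. \emph{Birational geometry of algebraic varieties}. Cambridge University Press, 1998.

\bibitem[KP79]{KP79} H.~Kraft and C.~Procesi. Closures of conjugacy classes of matrices are normal. \emph{Invent. Math.}, 53:227--247, 1979.

\bibitem[KP81]{KP81} H.~Kraft and C.~Procesi. Minimal singularities in $\mathrm{GL}_n$. \emph{Invent. Math.}, 62:503--515, 1981.

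\bibitem[Maf05]{Maf05} A.~Maffei. Quiver varieties of type A. \emph{Comment. Math. Helv.}, 80:1--27, 2005.

\bibitem[MV22]{MV22} I.~Mirkovi\'c and M.~Vybornov. Comparison of quiver varieties, loop Grassmannians and nilpotent cones in type A. With an appendix by V.~Krylov. \emph{Adv. Math.}, 407, 2022.

\bibitem[Nam01a]{Nam01a} Y.~Namikawa. Extension of 2-forms and symplectic varieties. \emph{J. Reine Angew. Math.}, 539:123--147, 2001.

\bibitem[Nam01b]{Nam01b} Y.~Namikawa. A note on symplectic singularities. arXiv:math/0101028, 2001.

\bibitem[Nam08]{Nam08} Y.~Namikawa. Flops and Poisson deformations of symplectic varieties. \emph{Publ. Res. Inst. Math. Sci.}, 44:259--314, 2008.

\bibitem[Pan94]{Pan94} D.~Panyushev. Complexity and nilpotent orbits. \emph{Manuscripta Math.}, 83:223--237, 1994.

\bibitem[Rei80]{Rei80} M.~Reid. Canonical 3-folds. In \emph{Journ\'ees de g\'eom\'etrie alg\'ebrique d'Angers}, pages 273--310. Sijthoff \& Noordhoff, 1980.

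\end{thebibliography}

\end{document}
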